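\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
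\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Wakimoto realizations in all dimensions and at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Wakimoto realization of the higher Kac--Moody factorization algebra of a simple Lie algebra $\g$ on $\C^d$, for every $d$ and every level.
It is injective on the cohomology of every open set when $d$ is odd, and it is not injective when $d$ is even.
We also classify the equivariant realizations by free $\beta\gamma$-systems.
For $d\ge2$ and at every level, the least number of $\beta\gamma$-pairs carrying an injective one is the dimension of a Borel subalgebra if $d$ is odd, and $\dim\g$ if $d$ is even.
Finally, we disprove an injectivity conjecture of Yano on $\C^3$.
\end{abstract}

\maketitle
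\tableofcontents

\section{Introduction}

The \emph{Wakimoto realization} expresses the currents of an affine Lie algebra through free fields.
For a simple Lie algebra $\g=\n_+\oplus\h\oplus\n_-$ and a level $\kappa$, it is an injective map of vertex algebras
\[
 V^\kappa(\g)\longrightarrow\beta\gamma^{\otimes\dim\n_+}\otimes\pi^{\kappa-\kappa_c},
\]
due to Wakimoto \cite{Wak} for $\mathfrak{sl}_2$ and to Feigin and Frenkel \cite{FF,Fre} in general.
De Boer and Feh\'er \cite{BF} gave a closed formula for it.
Gorbounov, Malikov and Schechtman \cite{GMS} related it to chiral differential operators on $G$, $G/N$ and $G/B$.

The \emph{factorization algebras} of Costello and Gwilliam \cite{CG,CG2} allow one to ask for such a map on $\C^d$.
Following Faonte, Hennion and Kapranov \cite{FHK}, Gwilliam and Williams \cite{GW} attached a higher Kac--Moody factorization algebra $\U_\theta(\g)$ on $\C^d$ to each \emph{level} $\theta\in(\Sym^{d+1}\g^\vee)^\g$.
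They realized it in the $\beta\gamma$-system with values in a linear representation, at the one level that the representation determines.
Gui, Wang and Williams \cite{GWW} gave a version of this linear realization for higher chiral algebras.

Yano \cite{Yano} recently treated the nonlinear action of $\g$ on the big cell of the flag variety.
On $\C$ he recovers the Wakimoto realization and its injectivity.
On $\C^d$ he gives a map at the critical level
\[
 \theta_c=-\sum_{\alpha\in\Delta_+}\alpha^{d+1},
\]
and, for odd $d$, maps at the multiples of $\theta_c$ \cite[Corollaries 5.2.4 and 5.4.4]{Yano}.
None of these is known to be injective when $d\ge2$.
He finds kernels at the critical level and for odd $d\ge5$, and conjectures injectivity for $d=3$ at noncritical levels \cite[\S5.5]{Yano}.
He also remarks that his deformation of the level has no natural analogue for even $d$ \cite[Remark 5.4.6]{Yano}.

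In this note we remove the restrictions on the dimension and on the level, and we settle the question of injectivity.
For $d\ge2$ our target differs from that of \cite{Yano}: as the Heisenberg factor we take the higher Kac--Moody algebra of $\h$ itself.
This factor can in turn be realized by $\beta\gamma$-systems.

\subsection*{Main results}

Let $\F_V$ be the factorization algebra of the free $\beta\gamma$-system on $\C^d$ with values in a vector space $V$.
We call a map \emph{injective} if it is injective on the cohomology of every open subset of $\C^d$.
We call it \emph{equivariant} if it commutes with the transformations $z\mapsto\lambda z+z_0$, where $\lambda\in\C^\times$.
In the three theorems below, $\g$ is simple.

\begin{mainthm}[Theorem \ref{thm:wak}, Corollary \ref{cor:inj}, Proposition \ref{prop:even}]\label{A}
For every $d\ge1$ and every level $\theta$, there is an explicit equivariant map of factorization algebras
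\[
 w_\theta\colon\U_\theta(\g)\longrightarrow\F_{\n_+}\otimes\U_{\theta|_\h-\theta_c}(\h)
\]
which quantizes the action of $\g$ on the big cell.
If $d$ is odd, then $w_\theta$ is injective.
If $d$ is even, then no equivariant map between these two factorization algebras is injective.
\end{mainthm}

Injective realizations do exist for even $d$, but they need more fields.
The next theorem gives the exact number.

\begin{mainthm}[Theorem \ref{thm:min}]\label{B}
Let $d\ge2$ and let $\theta$ be any level.
The least value of $\dim V$ for which there is an injective equivariant map $\U_\theta(\g)\to\F_V$ is
\[
 \dim\n_++\rk\g\quad\text{if $d$ is odd},\qquad\qquad\dim\g\quad\text{if $d$ is even}.
\]
\end{mainthm}

The lower bound for odd $d$ rests on a classification of all equivariant maps $\U_\theta(\g)\to\F_V$ (Theorem \ref{thm:converse}).
The classification also shows when the Heisenberg factor can be dropped.

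\begin{mainthm}[Theorem \ref{thm:crit}, Corollary \ref{cor:conj}]\label{C}
An equivariant map $\U_\theta(\g)\to\F_{\n_+}$ quantizing the action on the big cell exists if and only if $d$ is odd and $\theta(x)=-\frac12\tr(\ad x)^{d+1}$.
Moreover, Conjecture 5.5.4 of \cite{Yano} is false.
\end{mainthm}

In particular, the statement of \cite[Corollary 5.2.4]{Yano} has to be restricted to odd $d$.
For even $d$, the polynomial $\theta_c$ is not invariant under the Weyl group.
The table lists our principal maps.

\begin{center}
\begin{tabular}{c|c||c|c}
\hline\hline
Target&Levels&$d$ odd&$d$ even\\ \hline
$\F_{\n_+}\otimes\U_{\theta|_\h-\theta_c}(\h)$&all&injective&not injective\\
$\F_{\n_+\oplus\h}$&all&injective&not injective\\
$\F_{\g}$&all&injective&injective\\
$\F_{\n_+}$&critical&not injective ($d\ge3$)&does not exist\\ \hline
\end{tabular}
\end{center}

Several ingredients are known.
The one-loop anomaly of Proposition \ref{prop:wheel} is due to Gwilliam and Williams \cite{GW,Wil}.
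We reprove it in the form that we need, with Schwinger parameters as in \cite{Wil,BGK}.
The anomaly of a nonlinear $\beta\gamma$-system was studied in \cite{GGW} for $d=1$ and in \cite{WilT} for general $d$.
Our counterterms are Wess--Zumino terms \cite{WZ}.
The classification uses the locality argument of Epstein and Glaser \cite{EG}.
Injectivity is reduced to the associated graded map, as in \cite{Fre,Yano}.

\subsection*{Organization}

In \S\ref{s:bv} we fix models for the factorization algebras.
In \S\ref{s:noether} we reduce the construction of a map to one equation for a local functional, and we prove a converse.
In \S\ref{s:wak} we solve this equation.
Injectivity, kernels and the number of fields are the subject of \S\ref{s:inj}.

\subsection*{Notations and terminology}
\begin{itemize}
\item Lie algebras and targets $V$ are finite dimensional over $\C$. The Lie algebra $\g$ is arbitrary until \S\ref{ss:general}, and $\{x_a\}$ is a basis of it. Repeated indices are summed.
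\item A \emph{level} of a Lie algebra is an invariant homogeneous polynomial of degree $d+1$, identified with its polarization. The level $x\mapsto\tr x^{d+1}$ of $\mathfrak{gl}(V)$ is denoted by $\tr$.
\item Forms are graded by total degree, so that $\int$ has the even degree $-2d$. We put $dz=dz_1\cdots dz_d$, and $\B\subset\C^d$ is the unit ball.
\item We set $\hbar=1$, which is possible because all our observables are polynomial. Rescaling $\beta$ by $\hbar^{-1}$ restores $\hbar$.
\end{itemize}

\section{The BV formalism}\label{s:bv}

In this section we describe the source and the target of our maps by generating functions.

\subsection{The higher Kac--Moody factorization algebras}

We use three fields,
\[
 A\in\Omega^{0,*}_c\otimes\g,\qquad\gamma\in\Omega^{0,*}\otimes V,\qquad\beta\in\Omega^{d,*}\otimes V^\vee,
\]
of total degrees $1$, $0$ and $2d-1$.
A \emph{functional} is a sequence of continuous graded symmetric multilinear maps, written as a power series in the fields.
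As usual, we evaluate it on sections of the stated total degrees with coefficients in an auxiliary graded commutative algebra, and the Koszul rule fixes all signs.
Our functionals are polynomial in $\gamma$ and $\beta$ at each order in $A$.

Let $Q$ be the derivation of degree $1$ on functionals for which $D=Q+\dbar$ satisfies
\[
 DA=-\tfrac12[A,A],\qquad D\gamma=0,\qquad D\beta=0.
\]
Then $D^2=0$, and $D$ anticommutes with $\partial$.
Stokes' theorem gives $Q\int\omega=\int D\omega$ for compactly supported $\omega$.
For a level $\theta$ of $\g$, put
\[
 \phi_\theta(A)=\frac{C_d}{d+1}\int\theta(A,\partial A,\dots,\partial A),\qquad C_d=\frac1{d!}\Bigl(\frac{i}{2\pi}\Bigr)^d.
\]
This is the local cocycle of \cite{GW}, up to normalization, and $Q\phi_\theta=0$.

\begin{dfn}[\cite{GW}]
The factorization algebra $\U_\theta(\g)$ assigns to an open set $U$ the space
\[
 \bigoplus_{p\ge0}\Sym^p\bigl(\Omega^{0,*}_c(U)\otimes\g[1]\bigr),
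\]
where $\Sym^p$ consists of smooth compactly supported symmetric sections on $U^p$.
The product is the symmetric product.
The differential $\delta_\theta$ is the twisted Chevalley--Eilenberg differential, characterized by
\begin{equation}\label{eq:CE}
 (Q+\delta_\theta)e^A=\phi_\theta(A)e^A.
\end{equation}
It is the sum of $\dbar$ and terms that lower $p$.
\end{dfn}

By the kernel theorem, a continuous linear map $\Phi$ from $\U_\theta(\g)(U)$ to a complex with differential $\delta$ is the same as a functional $\Phi(A):=\Phi(e^A)$.
It is a cochain map if and only if
\begin{equation}\label{eq:chain}
 (Q+\delta)\Phi(A)=\phi_\theta(A)\Phi(A).
\end{equation}

\subsection{The $\beta\gamma$-system}

Let $\iota_j$ be the contraction with $\partial/\partial\bar z_j$, and put $\dbar^*=-\sum_j\iota_j\,\partial/\partial z_j$.
The heat operator $K_t=e^{-t[\dbar,\dbar^*]}$ is convolution with $(\pi t)^{-d}e^{-|z|^2/t}$.
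Put
\[
 P_\epsilon=\int_\epsilon^\infty\dbar^*K_t\,dt,\qquad P=P_0.
\]
On compactly supported forms we have $[D,P_\epsilon]=K_\epsilon$ and $[D,P]=1$.
The kernel of $P$ is the Bochner--Martinelli kernel.
The kernels of the $P_\epsilon$ are smooth for $\epsilon>0$ and uniformly $O(|z|^{1-2d})$.
They converge to that of $P$ in $L^1_{loc}$, and smoothly away from $z=0$.

For $\epsilon>0$, let $\partial_{P_\epsilon}$ be the second order operator that contracts one $\beta$ with one $\gamma$ by $P_\epsilon$.
Its sign is fixed by
\[
 e^{\partial_{P_\epsilon}}\bigl(e^{\int\beta\cdot u}F(\gamma)\bigr)=e^{\int\beta\cdot u}F(\gamma+P_\epsilon u),\qquad u\in\Omega^{0,*}_c\otimes V\text{ of degree }1.
\]

\begin{dfn}
Let $\F_V(U)$ be the complex of polynomial functionals of the fields $\gamma,\beta$ on $U$, with differential $Q$.
Their kernels are compactly supported distributions.
For disjoint $U_1$ and $U_2$, the product $F_1\star F_2$ is the sum over all sets of contractions between $F_1$ and $F_2$ by $P$:
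\[
 \bigl(e^{\int\beta\cdot u_1}F_1(\gamma)\bigr)\star\bigl(e^{\int\beta\cdot u_2}F_2(\gamma)\bigr)
 =e^{\int\beta\cdot(u_1+u_2)}F_1(\gamma+Pu_2)F_2(\gamma+Pu_1).
\]
For a Lie algebra $\frk$ with a level $\psi$, let $\F_V\otimes\U_\psi(\frk)$ consist of the functionals with values in $\U_\psi(\frk)(U)$ and with compactly supported kernels.
Its differential is $Q+\delta_\psi$.
\end{dfn}

The product $\star$ is defined on distributions, and is a cochain map, because the kernel of $P$ is smooth and $\dbar$-closed off the diagonal.
This is the standard Wick model of the quantum observables.
Indeed, on functionals with smooth kernels, $e^{\partial_P}$ takes the BV differential to $Q$ and the ordinary product to $\star$; see \cite[\S4.6]{CG}.
By Lemma \ref{lem:dol}(1) below, it is a quasi-isomorphism from the factorization algebra of \cite{CG} to $\F_V$.
The same model, at scale $L=\infty$, is used in \cite[\S3.3]{Yano}.

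A \emph{map} always means a unital map of prefactorization algebras of degree zero.
Maps between the algebras above are assumed continuous.
This means that the sections supported in a fixed compact subset of $U^p$ are sent continuously into functionals of bounded polynomial degree.

\subsection{Dolbeault cohomology}

Introduce a field $\nu\in\Omega^{d,*}\otimes\g^\vee$ of degree $2d-1$, with $D\nu=0$.
The assignment $e^A\mapsto e^{\int\nu\cdot A}$ identifies $(\Sym^p(\Omega^{0,*}_c\otimes\g[1]),\dbar)$ with the functionals of degree $p$ in $\nu$ that have smooth kernels.
For $\frk$, we call the corresponding field $b$.
The \emph{weight} of a functional is its total polynomial degree in $\beta$, $b$ and $\nu$.
The differential $Q$ preserves it.

\begin{lem}\label{lem:dol}
Consider polynomial functionals of $\gamma,\beta,b,\nu$, with differential $Q$.
\begin{enumerate}
\item On any open set, requiring the kernels to be smooth in some or all of the fields does not change the cohomology.
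\item On $\B$, the part of weight $m$ has cohomology only in degree $m(d-1)$. A cocycle of this degree is exact if and only if it vanishes on holomorphic fields.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the Atiyah--Bott lemma \cite[Appendix D]{CG}.
Convolution of one variable with a radial bump function of integral one is chain homotopic to the identity, by a convolution that enlarges supports as little as we wish.
For (2), the Dolbeault complex of $\B^n$ is a resolution of $\mathcal O(\B^n)$ by Fr\'echet spaces, and we take its continuous dual \cite{Ser}.
A linear functional of a holomorphic field has degree $0$ for $\gamma$, and degree $d-1$ for the other fields.
\end{proof}

\section{The Noether map}\label{s:noether}

In this section we give a closed formula for the map attached to a polynomial action of $\g$ on $V$.
We then show that every equivariant map to $\F_V$ is of this form.

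\subsection{The wheel graphs}

Let $M\in\Omega^{0,*}_c\otimes\mathfrak{gl}(V)$ be a field of degree $1$, with $DM=-M^2$.
It acts on $\Omega^{0,*}\otimes V$ by multiplication.
For an operator with a smooth kernel, let $\Str$ be the integral over the diagonal of the pointwise supertrace $\str$.
Put
\[
 \Gamma_\epsilon(M)=\sum_{k\ge1}\frac{(-1)^k}{k}\Str\,(P_\epsilon M)^k.
\]

\begin{prop}[cf.\ \cite{GW,Wil}]\label{prop:wheel}
The limit $\Gamma=\lim_{\epsilon\to0}\Gamma_\epsilon$ exists order by order, uniformly on bounded sets of forms supported in a fixed compact set.
It has no terms of order at most $d$, and
\[
 Q\Gamma(M)=-\phi_{\tr}(M).
\]
\end{prop}

\begin{proof}
Let $W_k(t)=\Str(\dbar^*K_{t_1}M\cdots\dbar^*K_{t_k}M)$.
Let $W'_k(t)$ be the same expression with the last $\dbar^*$ omitted.
In $W'_k$ we allow $t_k=0$ if $k\ge2$.

Write $M=\int\hat M(p)e^{2i\operatorname{Re}(p\cdot z)}dp$, where $dp$ is Lebesgue measure divided by $\pi^{2d}$.
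On a plane wave of momentum $\xi$, the operators $\partial/\partial z_j$, $K_t$ and $\dbar^*$ act by $i\xi_j$, $e^{-t|\xi|^2}$ and $-i\iota(\xi)$, where $\iota(\xi)=\sum_j\xi_j\iota_j$.
Taking $k$ momenta $\xi_1,\dots,\xi_k$, indexed cyclically, we get
\begin{equation}\label{eq:W1}
 W_k(t)=\int e^{-\sum t_j|\xi_j|^2}\str\prod_{j=1}^k\bigl(-i\iota(\xi_j)\hat M(\xi_j-\xi_{j+1})\bigr)\,d\xi_1\cdots d\xi_k.
\end{equation}
Put $T=\sum t_j$ and $p_j=\xi_j-\xi_{j+1}$.
Write $\xi_j=\ell+q_j$ with $\sum t_jq_j=0$.
Then $q_j$ depends only on $t$ and $p$, we have $|q_j|\le\sum_r|p_r|$, and $\sum t_j|\xi_j|^2=T|\ell|^2+\sum t_j|q_j|^2$.
The supertrace is a holomorphic polynomial in $\ell$, so the Gaussian integral over $\ell$ evaluates it at $\ell=0$:
\begin{equation}\label{eq:W2}
 W_k(t)=(\pi T)^{-d}\int e^{-\sum t_j|q_j|^2}\str\prod_{j=1}^k\bigl(-i\iota(q_j)\hat M(p_j)\bigr)\,dp_1\cdots dp_{k-1}.
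\end{equation}
Both formulas hold for $W'_k$ with the last contraction omitted.

\emph{Vanishing.}
A product of multiplication operators and contractions $\iota(q_j)$ has supertrace zero unless the $q_j$ span $\C^d$.
Indeed, otherwise we may assume that $\iota_d$ does not occur, and both $1$ and $d\bar z_d$ have supertrace zero on the exterior algebra of $d\bar z_d$.
Since $\sum t_jq_j=0$, it follows that $W_k=W'_k=0$ for $k\le d$.

\emph{Convergence.}
By \eqref{eq:W2} we have $W_k=O(T^{-d})$.
This is integrable on $\{T\le1\}$ when $k\ge d+1$.
On $\{T\ge1\}$, some $t_j$ is at least $1/k$.
Integrating the absolute value of the integrand of \eqref{eq:W1} over these $t$ gives at most a constant times
\[
 \sum_je^{-|\xi_j|^2/k}\prod_r|\xi_r|^{-1}\,|\hat M(\xi_r-\xi_{r+1})|.
\]
This is integrable in $\xi$, since $|\xi|^{-1}$ is locally integrable on $\C^d$ and $\hat M$ decays rapidly.
All bounds are controlled by finitely many derivatives of $M$, so the first assertion follows.
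For $k\ge d+2$, the same estimates dominate $W'_k$ by an integrable function of $(t_1,\dots,t_{k-1})$, uniformly in $t_k$.

\emph{The anomaly.}
Since $[D,P_\epsilon M]=K_\epsilon M+P_\epsilon M^2$, we have
\begin{equation}\label{eq:QG}
 Q\Gamma_\epsilon=\sum_{k\ge d+1}(-1)^k\int_{[\epsilon,\infty)^{k-1}}\bigl(W'_k(t_1,\dots,t_{k-1},\epsilon)-W'_k(t_1,\dots,t_{k-1},0)\bigr)dt.
\end{equation}
The terms with $k\ge d+2$ tend to zero by dominated convergence.

Let $k=d+1$.
The supertrace in $W'_k$ contains exactly $d$ contractions, so it is alternating in $q_1,\dots,q_d$.
From $\sum t_jq_j=0$ we obtain
\[
 \det(p_1,\dots,p_d)=\det(q_1-q_k,\dots,q_d-q_k)=\frac{T}{t_k}\det(q_1,\dots,q_d)\qquad(t_k>0).
\]
We may therefore replace each $q_j$ by $p_j$ at the cost of the factor $t_k/T$.
In particular $W'_k$ vanishes at $t_k=0$.
Substitute $t_j=\epsilon s_j$ in the remaining term.
The exponential in \eqref{eq:W2} tends to $1$, and the integral over $s$ becomes
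\[
 \pi^{-d}\int_{[1,\infty)^d}\frac{ds}{(1+s_1+\dots+s_d)^{d+1}}=\frac{\pi^{-d}}{(d+1)!}.
\]
Products with fewer than $d$ contractions have supertrace zero.
Inside our supertrace, the $\iota_j$ thus anticommute with all $d\bar z_r$, just as the $dz_j$ do.
Moreover
\[
 \str(\iota_d\cdots\iota_1\,d\bar z_1\cdots d\bar z_d)=1,\qquad dz_d\cdots dz_1\,d\bar z_1\cdots d\bar z_d=(-2i)^d\,\mathrm{vol}.
\]
Hence the integral over $p$ equals $(-2i)^{-d}\int\tr\bigl((-\partial M)^dM\bigr)$.
The limit of \eqref{eq:QG} is therefore
\[
 \frac{(-1)^{d+1}}{(2\pi i)^d(d+1)!}\int\tr\bigl(M(\partial M)^d\bigr)=-\phi_{\tr}(M).\qedhere
\]
\end{proof}

\subsection{Equivariant actions}

Let $v\colon\g\to\C[V]\otimes V$ and $c\colon\g\to\C[V]\otimes\frk$ be linear maps.
We write $v_x,c_x$ for their values on $x$, and abbreviate $v_a=v_{x_a}$, $c_a=c_{x_a}$.
Let $v_a'$ be the Jacobian matrix of $v_a$.
For $A=A^ax_a$, put
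\[
 v_A=A^av_a(\gamma),\qquad c_A=A^ac_a(\gamma),\qquad M_A=-A^av_a'(\gamma).
\]
On functionals of $A$ and $\gamma$, define a derivation $D_v=Q_v+\dbar$ by
\[
 D_vA=-\tfrac12[A,A],\qquad D_v\gamma=v_A.
\]
We have $D_v^2\gamma=M_Av_A-\frac12v_{[A,A]}$.
This vanishes if and only if $v$ is a Lie algebra map to vector fields.
In that case, differentiating it with respect to $\gamma$ gives $D_vM_A=-M_A^2$.

A \emph{local functional} is the integral of a polynomial, with constant coefficients, in the components of the fields and their derivatives.
We require each monomial to contain $A$.
It is \emph{invariant} if it is preserved by all $z\mapsto\lambda z+z_0$.

\begin{dfn}
A \emph{datum} from $(\g,\theta)$ to $(\frk,\psi)$ is a tuple $(V,v,c,\tau)$, where $\tau(A,\gamma)$ is an invariant local functional of degree zero, such that
\begin{gather}
 D_v^2=0,\qquad D_vc_A+\tfrac12[c_A,c_A]=0,\label{eq:CME}\\
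 Q_v\tau=\phi_\theta(A)+\phi_{\tr}(M_A)-\phi_\psi(c_A).\label{eq:QME}
\end{gather}
\end{dfn}

These are the classical and the quantum master equations.
Let $\gamma_*$ be the unique power series in $A$ that solves $\gamma_*=\gamma+P\,v_A(\gamma_*)$.
Define
\begin{equation}\label{eq:Phi}
 \Phi(A)=\exp\Bigl(\int\beta\cdot v_A+\Gamma(M_A)+\tau\Bigr)\,e^{c_A}\,\Big|_{\gamma=\gamma_*}.
\end{equation}

\begin{lem}\label{lem:mult}
Let $v,c$ be any linear maps and let $\tau$ be any invariant local functional of degree zero.
Then \eqref{eq:Phi} defines continuous equivariant linear maps $\U_\theta(\g)(U)\to(\F_V\otimes\U_\psi(\frk))(U)$.
They are compatible with units, inclusions of open sets and products.
\end{lem}

\begin{proof}
Each order of \eqref{eq:Phi} is continuous and polynomial in the fields.
It depends on $\gamma$ and $\beta$ only near the support of $A$, and $c_A$ is supported there.
Pullback by $z\mapsto\lambda z+z_0$ only rescales $\epsilon$ in $P_\epsilon$, so it preserves $P$ and $\Gamma$.
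It remains to treat products.
Put
\[
 \Phi_\epsilon(A)=e^{\partial_{P_\epsilon}}\bigl(e^{\int\beta\cdot v_A}F\bigr),\qquad F=e^{\tau}e^{c_A}.
\]
Expand this by Wick's theorem.
Each vertex $\int\beta\cdot v_A$ has exactly one $\beta$-leg, and $F$ has none.
A connected graph is therefore a tree rooted at an uncontracted $\beta$ or at $F$, or else a wheel with trees attached.
Summing over the trees attached to a $\gamma$-leg replaces $\gamma$ by the solution of $\gamma_\epsilon=\gamma+P_\epsilon v_A(\gamma_\epsilon)$.
The wheels of length $k$ give $\frac1k\Str(-P_\epsilon M_A)^k$.
So $\Phi_\epsilon$ is given by \eqref{eq:Phi} with $\gamma_\epsilon$ and $\Gamma_\epsilon$ in place of $\gamma_*$ and $\Gamma$.
(This is the Lagrange--Good formula; see \cite{Abd}.)
At each order, $\gamma_\epsilon\to\gamma_*$ smoothly.
Hence $\Phi_\epsilon\to\Phi$ by Proposition \ref{prop:wheel}.

If $A_1$ and $A_2$ have disjoint supports, then $v_A$, $c_A$ and $\tau$ are additive in $A=A_1+A_2$.
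Hence $\Phi_\epsilon(A_1+A_2)=\Phi_\epsilon(A_1)\star_\epsilon\Phi_\epsilon(A_2)$, where $\star_\epsilon$ uses $P_\epsilon$ in place of $P$.
The kernel of $P_\epsilon$ converges smoothly near the product of the two supports.
Letting $\epsilon\to0$, we obtain $\Phi(A_1+A_2)=\Phi(A_1)\star\Phi(A_2)$.
\end{proof}

\begin{thm}\label{thm:noether}
For a datum from $(\g,\theta)$ to $(\frk,\psi)$, formula \eqref{eq:Phi} defines an equivariant map
\[
 \Phi\colon\U_\theta(\g)\longrightarrow\F_V\otimes\U_\psi(\frk).
\]
We say that $\Phi$ \emph{quantizes} the action $v$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:mult}, only \eqref{eq:chain} remains to be checked.
Evaluate $v_A$, $c_A$, $M_A$ and $\tau$ at $\gamma_*$, and put $R=D\gamma_*-v_A$.
The equation $D_v^2=0$ gives
\[
 Dv_A=-\tfrac12v_{[A,A]}+M_AD\gamma_*=M_AR.
\]
On the other hand $D\gamma_*=DPv_A=v_A-PDv_A$.
Thus $R=-PM_AR$, and $R=0$ by induction on the order in $A$.

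It follows that $Dv_A=0$, so $Q\int\beta\cdot v_A=0$.
It also follows that the substitution $\gamma\mapsto\gamma_*$ intertwines $Q_v$ with $Q$.
In particular $DM_A=-M_A^2$ and $Dc_A=-\frac12[c_A,c_A]$.
Proposition \ref{prop:wheel} and \eqref{eq:CE} now give
\[
 (Q+\delta_\psi)\Phi(A)=\bigl(-\phi_{\tr}(M_A)+Q_v\tau+\phi_\psi(c_A)\bigr)\Phi(A).
\]
By \eqref{eq:QME}, the right hand side is $\phi_\theta(A)\Phi(A)$.
\end{proof}

\subsection{The classification of equivariant maps}

\begin{thm}\label{thm:converse}
Every equivariant map $\Phi\colon\U_\theta(\g)\to\F_V$ is given by \eqref{eq:Phi} for a datum $(V,v,0,\tau)$ from $(\g,\theta)$ to the zero Lie algebra.
Moreover, $\tau$ has order at most $d$ in $A$.
\end{thm}

\begin{proof}
Write $\Phi_{v,\tau}$ for the linear map of Lemma \ref{lem:mult} with $c=0$.
We construct $v$ and $\tau$ by induction, starting from $v=0$ and $\tau=0$.
Suppose that $\Phi=\Phi_{v,\tau}$ on $\Sym^{<p}$, and let $\Xi$ be their difference on $\Sym^p$.

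Both maps respect products.
So the kernel of $\Xi$ vanishes unless the $p$ points carrying $A$ coincide.
Both respect inclusions of open sets, so the points carrying $\gamma$ and $\beta$ must coincide with these as well.
A translation invariant distribution supported on the small diagonal is a polydifferential operator with constant coefficients.
Hence $\Xi$ is an invariant local functional of degree zero.

Consider a monomial of $\Xi$.
Suppose that it has $m$ factors $\beta$, and that the antiholomorphic form degrees of all its factors add up to $q$.
Suppose that it has $r$ holomorphic and $\bar r$ antiholomorphic derivatives.
Invariance under $z\mapsto\lambda z$ and the condition on the degree give
\[
 md+r=d,\qquad q+\bar r=d,\qquad q=p+m(d-1).
\]
So either $m=0$ and $p\le d$, or $m=p=1$ and $r=\bar r=0$.
We add the part with $m=0$ to $\tau$.
This changes $\Phi_{v,\tau}$ on $\Sym^{\le p}$ by exactly that part.

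The part with $m=p=1$ has the form $\int\Theta_aA^a$.
Here $\Theta_a=\sum_j\Theta_a^j$, and $\Theta^j_a$ is a $(d,j)$-form that is linear in $\beta$ and contains no derivatives.
Since $q=d$, the antiholomorphic degrees of the factors of $\Theta_a^j$ add up to $j$.
Thus $\Theta_a^0=\beta^{d,0}\cdot v_a(\gamma^{0,0})$ for a unique polynomial vector field $v_a$.
This defines $v$.

We claim that $\Theta_a=\beta\cdot v_a(\gamma)$.
Both sides are $D$-closed, the left one because $\Phi$ is a cochain map on $\Sym^1$.
If they differ, then the lowest nonzero component $\Lambda$ of their difference has type $(d,j)$ with $j\ge1$, and $Q\Lambda=0$.
We have $Q\Lambda=\sum_u(Qu)\,\partial\Lambda/\partial u$, where $u$ runs over the components of $\gamma$ and $\beta$ of positive antiholomorphic degree.
The $Qu$ are linearly independent combinations of first derivatives of the fields, and $\Lambda$ contains no derivatives.
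So $\Lambda$ is independent of all $u$, which is impossible for $j\ge1$.
This proves the claim and completes the induction.

We now have $\Phi=\Phi_{v,\tau}$, and \eqref{eq:chain} reads $Q\log\Phi(A)=\phi_\theta(A)$, where the logarithm refers to the ordinary product.
The part linear in $\beta$ gives $D(v_A(\gamma_*))=0$.
Hence $D\gamma_*=v_A(\gamma_*)$.
The substitution $\gamma\mapsto\gamma_*$ is invertible, and it intertwines $D_v$ with $D$.
Therefore $D_v^2=0$.
By Proposition \ref{prop:wheel}, the part without $\beta$ is then \eqref{eq:QME}.
\end{proof}

\section{The construction of the Wakimoto realizations}\label{s:wak}

In this section we solve the master equations.
Two gauge transformations do this: one moves $A$ into a subalgebra, and the other relates the resulting field to the Jacobian $M_A$.

\subsection{The finite dimensional setting}

Let $X$ be an even element with values in a Lie algebra, and let $A$ be an odd one.
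Put $J(X)=(1-e^{-\ad X})/\ad X$.
For an odd derivation $D$, the gauge transform of $A$ by $g=e^X$ is
\[
 A^X=g^{-1}Ag+g^{-1}Dg=e^{-\ad X}A+J(X)DX.
\]
Its curvature is
\begin{equation}\label{eq:curv}
 DA^X+\tfrac12[A^X,A^X]=e^{-\ad X}\bigl(DA+\tfrac12[A,A]\bigr)+J(X)D^2X.
\end{equation}
Below, $D=D_v$, and $\ad X$ is always nilpotent of bounded order.
So all these series are polynomials.

\begin{lem}\label{lem:WZ}
Assume $D_v^2=0$.
Let $A_0$ and $X$ be functionals with values in $\Omega^{0,*}\otimes\mathfrak l$, of degrees $1$ and $0$, for a Lie algebra $\mathfrak l$.
Suppose that $A_0$ and $D_vX$ have compact support and that $D_vA_0+\frac12[A_0,A_0]=0$.
Put $A_s=A_0^{sX}$.
Then for every level $\theta$ of $\mathfrak l$,
\[
 \phi_\theta(A_1)-\phi_\theta(A_0)=Q_v\tau_\theta(A_0,X),\qquad
 \tau_\theta(A_0,X):=C_d\int_0^1ds\int\theta(X,\partial A_s,\dots,\partial A_s).
\]
\end{lem}

\begin{proof}
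Put $\nabla=D_v+\ad A_s$.
Then $dA_s/ds=\nabla X$.
By \eqref{eq:curv}, $A_s$ is flat, and applying $\partial$ to its curvature gives $\nabla\partial A_s=0$.
Integration by parts and the invariance of $\theta$ yield
\[
 \frac{d}{ds}\phi_\theta(A_s)=C_d\int\theta(\nabla X,\partial A_s,\dots,\partial A_s)=C_d\int D_v\,\theta(X,\partial A_s,\dots,\partial A_s).
\]
Now integrate over $s$.
\end{proof}

\begin{prop}\label{prop:step}
Let $\g=\n\oplus\frk$ be a decomposition into two subalgebras, such that $\ad y$ is nilpotent on $\g$ for all $y\in\n$.
Let $\rho$ be the adjoint representation of $\frk$ on $\g/\frk\simeq\n$.
Define $v_x(y)\in\n$ and $c_x(y)\in\frk$, for $y\in\n$, by
\begin{equation}\label{eq:vc}
 e^{-\ad y}x+J(y)v_x(y)=c_x(y),
\end{equation}
where $J(y)$ is regarded as an endomorphism of $\n$.
For any level $\theta$ of $\g$, put
\[
 \psi(x)=\theta(x)+\tr\rho(x)^{d+1}\quad(x\in\frk),\qquad
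 \tau=\tau_{\tr}\bigl(\rho(c_A),\log J(\gamma)\bigr)-\tau_\theta(A,\gamma).
\]
Then $(\n,v,c,\tau)$ is a datum from $(\g,\theta)$ to $(\frk,\psi)$.
\end{prop}

\begin{proof}
The operator $J(y)$ is unipotent.
So $v$, $c$ and $\log J$ are polynomial, and $\log J$ is nilpotent.
Equation \eqref{eq:vc} says that $A^\gamma=c_A$.
By \eqref{eq:curv},
\[
 D_vc_A+\tfrac12[c_A,c_A]=J(\gamma)D_v^2\gamma.
\]
The left hand side takes values in $\frk$ and the right hand side in $\n$.
So both vanish, which is \eqref{eq:CME}.

Next we compute $M_A$.
The form $J(y)dy$ is the Maurer--Cartan form.
For $u,u'\in\n$ it satisfies
\[
 \partial_u(e^{-\ad y}x)=[e^{-\ad y}x,Ju],\qquad(\partial_uJ)u'-(\partial_{u'}J)u=-[Ju,Ju'].
\]
Differentiating \eqref{eq:vc} in the direction $u$ therefore gives
\[
 \partial_uc_x=[c_x,Ju]+(\partial_{v_x}J)u+J\,\partial_uv_x.
\]
Modulo $\frk$, this says $-v_x'=J^{-1}\rho(c_x)J+J^{-1}\partial_{v_x}J$.
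In other words, $M_A=\rho(c_A)^{\log J(\gamma)}$.
Lemma \ref{lem:WZ}, applied in $\mathfrak{gl}(\n)$ and in $\g$, gives
\[
 Q_v\tau=\bigl(\phi_{\tr}(M_A)-\phi_{\tr}(\rho(c_A))\bigr)-\bigl(\phi_\theta(c_A)-\phi_\theta(A)\bigr).
\]
This is \eqref{eq:QME}.
Finally, $\tau$ is built from $\partial$, the wedge product and $\int$, so it is local and invariant.
\end{proof}

A Lie algebra map $\g\to\frk$ that pulls $\psi$ back to $\theta$ is also a datum, with $V=0$ and $\tau=0$.
Data can be composed.

\begin{lem}\label{lem:comp}
Let $(V,v,c,\tau)$ be a datum from $(\g,\theta)$ to $(\frk,\psi)$.
Let $(\tilde V,\tilde v,\tilde c,\tilde\tau)$ be one from $(\frk,\psi)$ to $(\tilde\frk,\tilde\psi)$.
Then
\[
 \Bigl(V\oplus\tilde V,\ \bigl(v_x(y),\tilde v_{c_x(y)}(\tilde y)\bigr),\ \tilde c_{c_x(y)}(\tilde y),\ \tau(A,\gamma)+\tilde\tau(c_A,\tilde\gamma)\Bigr)
\]
is a datum from $(\g,\theta)$ to $(\tilde\frk,\tilde\psi)$.
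\end{lem}

\begin{proof}
Since $c_A$ is flat, we may substitute it for the $\frk$-valued field in the master equations of the second datum.
This gives \eqref{eq:CME}.
The new Jacobian is block triangular, with diagonal blocks $M_A$ and $\tilde M_{c_A}$.
So its $\phi_{\tr}$ is the sum of those of the blocks.
Adding the two equations \eqref{eq:QME} gives the required one.
\end{proof}

\subsection{General level}\label{ss:general}

From now on $\g=\n_+\oplus\h\oplus\n_-$ is simple, with positive roots $\Delta_+$, and $\frb_-=\h\oplus\n_-$.
For the decomposition $\g=\n_+\oplus\frb_-$, the action $v$ of Proposition \ref{prop:step} is the action on the big cell $N_+\subset G/B_-$, in exponential coordinates.

\begin{thm}\label{thm:wak}
For every $d\ge1$ and every level $\theta$, there are equivariant maps
\[
 w_\theta\colon\U_\theta(\g)\to\F_{\n_+}\otimes\U_{\theta|_\h-\theta_c}(\h),\qquad
 w'_\theta\colon\U_\theta(\g)\to\F_{\n_+\oplus\h},\qquad
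 w''_\theta\colon\U_\theta(\g)\to\F_{\g}.
\]
The first quantizes the action on the big cell.
\end{thm}

\begin{proof}
Proposition \ref{prop:step} for $\g=\n_+\oplus\frb_-$ gives a datum from $(\g,\theta)$ to $(\frb_-,\psi)$, with
\[
 \psi|_\h=\theta|_\h+\sum_{\alpha\in\Delta_+}\alpha^{d+1}=\theta|_\h-\theta_c.
\]
An $\h$-invariant polynomial on $\frb_-$ cannot involve the coordinates of $\n_-$, whose weights all lie in an open half space.
So $\psi$ is pulled back along the projection $\frb_-\to\h$.
Composing with this projection gives a datum from $(\g,\theta)$ to $(\h,\theta|_\h-\theta_c)$.
Theorem \ref{thm:noether} then gives $w_\theta$.

Proposition \ref{prop:step} also applies to the abelian Lie algebra $\h=\h\oplus0$, at any level.
Composing with this datum gives $w'_\theta$.
For $w''_\theta$ we compose the three data attached to
\[
 \g=\n_+\oplus\frb_-,\qquad\frb_-=\n_-\oplus\h,\qquad\h=\h\oplus0.\qedhere
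\]
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_2$, the datum of $w_\theta$ has
\[
 v_e=-\partial_y,\quad v_h=-2y\partial_y,\quad v_f=y^2\partial_y,\qquad c_e=0,\quad c_h=h,\quad c_f=-yh.
\]
If $d=1$ and $\theta(e,f)=k$, then $\tau=-C_1k\int\gamma\,\partial A^f$ and $\psi(h,h)=2(k+2)$.
Up to sign conventions these are Wakimoto's formulas, and $\tau$ is the term $k\,\partial\gamma$ in the current $f$.
In general $\tau$ has order $d$ in $A$.
So for $d\ge2$ the individual currents receive no quantum correction.
\end{example}

\subsection{Critical level}

\begin{thm}\label{thm:crit}
An equivariant map $\U_\theta(\g)\to\F_{\n_+}$ quantizing the action on the big cell exists if and only if $d$ is odd and $\theta(x)=-\frac12\tr(\ad x)^{d+1}$.
\end{thm}

\begin{proof}
For this $d$ and $\theta$ we have $\theta|_\h=\theta_c$.
So we can compose the datum of $w_\theta$ with the Lie algebra map $\h\to0$.

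Conversely, suppose that such a map exists.
By Theorem \ref{thm:converse}, equation \eqref{eq:QME} has a solution $\tau$ of order at most $d$ in $A$.
Restrict the equation to $\h$-valued $A$ and to $\gamma=0$.
Since $v_x(0)=0$ for $x\in\h$, the derivation $Q_v$ preserves this locus.
It acts there by $A\mapsto-\dbar A$, and so it preserves the order in $A$.
On this locus $M_A=\ad A|_{\n_+}$.
The part of order $d+1$ therefore gives $\phi_{\theta|_\h-\theta_c}=0$.
The integral $\int\omega\,\partial f_1\cdots\partial f_d$ is nonzero for suitable $\omega\in\Omega_c^{0,d}$ and $f_j\in C_c^\infty$.
Hence $\theta|_\h=\theta_c$.

The polynomial $\theta|_\h$ is invariant under the Weyl group.
The longest element multiplies $\theta_c$ by $(-1)^{d+1}$, and $\theta_c$ is negative on the dominant chamber.
So $d$ is odd.
Finally, $\theta$ is determined by its restriction to $\h$.
\end{proof}

\section{Injectivity and kernels}\label{s:inj}

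In this section $\frk$ is abelian, possibly zero.
We show that injectivity is governed by the moment map of the datum,
\[
 \mu\colon V\times V^\vee\times\frk^\vee\longrightarrow\g^\vee,\qquad
 \langle\mu(y,\eta,\zeta),x\rangle=\eta(v_x(y))+\zeta(c_x(y)).
\]

\subsection{The injectivity on all open sets}

We first remove the central term from the differential of the target.

\begin{lem}\label{lem:E}
For each open set $U$ there is an isomorphism of complexes
\[
 E\colon(\F_V\otimes\U_\psi(\frk))(U)\longrightarrow(\F_V\otimes\U_0(\frk))(U)
\]
which is the identity plus terms that lower the weight.
For $U=\B$ it commutes with the rotations $z\mapsto e^{i\varphi}z$.
\end{lem}

\begin{proof}
Let $A'$ be the $\frk$-valued field, and put $\sigma(A')=\frac{C_d}{d+1}\int\psi(PA',\partial A',\dots,\partial A')$.
Since $\frk$ is abelian, $DA'=0$ and $DPA'=A'$.
Hence $Q\sigma=\phi_\psi$.
By \eqref{eq:chain}, $E(e^{A'})=e^{\sigma(A')}e^{A'}$ is a cochain map $\U_\psi(\frk)(U)\to\U_0(\frk)(U)$.
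It has the stated properties, and we let it act on the second factor.
\end{proof}

The target of $E$ consists of functionals of $\gamma,\beta,b$, with differential $Q$.

\begin{thm}\label{thm:inj}
The map $\Phi$ of a datum is injective in each of the following cases.
\begin{enumerate}
\item For some $y_0\in V$, the linear map $\mu(y_0,-,-)$ is surjective.
\item $d$ is odd and $\mu$ is dominant.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an open set $U$.
For a functional $O$ of $\nu$, let $\mu^*O$ be the result of substituting $\nu=\mu(\gamma,\beta,b)$.
Let $O\in\Sym^{\le p}$ have top component $O_p$.
By \eqref{eq:Phi} and Lemma \ref{lem:E}, $E\Phi(O)$ has weight at most $p$, and its component of weight $p$ is $\mu^*O_p$.

We claim that $\mu^*$ has a left inverse $r$ commuting with $Q$, on functionals of degree $p$ in $\nu$ with distributional kernels.
In case (1), choose a linear right inverse $s$ of $\mu(y_0,-,-)$.
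Let $r$ substitute $\gamma=y_0$ and $(\beta,b)=s(\nu)$.

In case (2), the map $\mu$ is a submersion at some point, say with value $\xi_0$.
Truncating the Taylor series of a local section gives a polynomial map $s=(s_1,s_2,s_3)$ with
\[
 \mu(s(\xi))=\xi_0+\xi+O(\xi^{p+1}).
\]
Write $\nu=dz\,\nu'$.
The form $\nu'\in\Omega^{0,*}\otimes\g^\vee$ has total degree $d-1$, which is \emph{even}.
So the substitution
\[
 \gamma=s_1(\nu'),\qquad\beta=dz\,s_2(\nu'),\qquad b=dz\,s_3(\nu')
\]
is defined and preserves parity.
It commutes with $Q$ because $Ds(\nu')=0$.
Let $r$ perform this substitution and take the part of degree $p$ in $\nu$.
Since $O_p$ is homogeneous of degree $p$, the part of degree $p$ of $O_p\bigl(dz\,(\xi_0+\nu'+\cdots)\bigr)$ is $O_p(\nu)$.
This proves the claim.

Now let $O\in\Sym^{\le p}$ be a cocycle such that $\Phi(O)$ is exact.
Since $Q$ preserves the weight, $\mu^*O_p$ is $Q$-exact.
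Hence so is $O_p=r\mu^*O_p$.
By Lemma \ref{lem:dol}(1), $O_p=\dbar O'$ for some $O'\in\Sym^p$ with a smooth kernel.
Then $O-\delta_\theta O'$ lies in $\Sym^{\le p-1}$.
By induction on $p$, the cocycle $O$ is exact.
\end{proof}

\begin{cor}\label{cor:inj}
At every level, $w''_\theta$ is injective for all $d$, and $w_\theta$ and $w'_\theta$ are injective for odd $d$.
\end{cor}

\begin{proof}
For $w''_\theta$ we have $V=\g$ and $v_x(0)=-x$, so case (1) applies.
For $w_\theta$, equation \eqref{eq:vc} gives
\[
 \langle\mu(y,\eta,\zeta),x\rangle=\bigl\langle\zeta-\eta\circ J(y)^{-1},\,e^{-\ad y}x\bigr\rangle,
\]
where covectors on $\h$ and on $\n_+$ are extended by zero.
Identify $\g^\vee$ with $\g$ by the Killing form.
Then the image of $\mu$ is $\Ad(N_+)\frb_-$.
This set is dense, because $[\n_+,h]+\frb_-=\g$ for a regular $h\in\h$.
So case (2) applies.
The moment map of $w'_\theta$ is that of $w_\theta$, with $\zeta$ replaced by minus the covector on $\h$, so it has the same image.
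\end{proof}

\subsection{Kernels}

Choose forms $\omega_1,\omega_2,\ldots\in\Omega^{0,d}_c(\B)$, supported in pairwise disjoint spherical shells.
Take each to be a radial function times $d\bar z_1\cdots d\bar z_d$, normalized by $\int dz\,\omega_j=1$.
Then $\int g\,dz\,\omega_j=g(0)$ for every holomorphic $g$.
Let $f=(f^{a_1\dots a_p})$ belong to $\Sym^p\g$ if $d$ is odd, and to $\bigwedge^p\g$ if $d$ is even.
Put
\[
 O_f=f^{a_1\dots a_p}\,(\omega_1\otimes x_{a_1})\cdots(\omega_p\otimes x_{a_p})\in\U_\theta(\g)(\B).
\]

\begin{lem}\label{lem:Of}
If $f\ne0$, then $O_f$ is a cocycle of degree $p(d-1)$ which is not exact.
\end{lem}

\begin{proof}
The operator $\dbar$, the bracket and $\phi_\theta$ all vanish on $(0,d)$-forms.
So $O_f$ is a cocycle.
Suppose that $O_f=\delta_\theta O'$ with $O'\in\Sym^{\le q}$.
If $q>p$, then the top component of $O'$ is $\dbar$-closed, of degree $p(d-1)-1\ne q(d-1)$.
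It is $\dbar$-exact by Lemma \ref{lem:dol}, so we can lower $q$.
We may thus take $q=p$, and then $O_f$ is $\dbar$-exact.
But on a holomorphic field $\nu=dz\,\nu'$ it takes the value $\pm f(\nu'(0))$.
This contradicts Lemma \ref{lem:dol}(2).
\end{proof}

\begin{prop}\label{prop:even}
Let $d$ be even and $\dim V+\dim\frk<\dim\g$.
Then every cochain map
\[
 \Phi\colon\U_\theta(\g)(\B)\longrightarrow(\F_V\otimes\U_\psi(\frk))(\B)
\]
that commutes with the rotations $z\mapsto e^{i\varphi}z$ has a kernel on cohomology.
\end{prop}

\begin{proof}
Let $n=\dim\g$ and $0\ne f\in\bigwedge^n\g$.
The $Q$-cocycle $E\Phi(O_f)$ has degree $n(d-1)$.
Since $d\ge2$, its components of weight different from $n$ are exact by Lemma \ref{lem:dol}.

Restrict the component of weight $n$ to holomorphic fields.
It has the same rotation character as $O_f$, which is that of a product of $n$ values of $(d,0)$-forms at the origin.
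Each derivative at the origin raises the exponent of this character by one, and polynomial fields are dense.
So the restriction depends only on $\gamma(0)$, $\beta(0)$ and $b(0)$.
As $d-1$ is odd, it is an alternating $n$-form in $(\beta(0),b(0))\in V^\vee\oplus\frk^\vee$.
It therefore vanishes.
By Lemma \ref{lem:dol}, $\Phi(O_f)$ is exact, while $O_f$ is not exact by Lemma \ref{lem:Of}.
\end{proof}

Taking $V=\n_+$ and $\frk=\h$ completes the proof of Theorem \ref{A}.
For odd $d$, the currents alone detect a kernel.

\begin{prop}\label{prop:odd}
Let $d\ge3$ be odd.
Let $v$ be a polynomial action of $\g$ on $V$ whose moment map $\mu\colon V\times V^\vee\to\g^\vee$ is not dominant.
Let $\Phi\colon\U_\theta(\g)\to\mathcal G$ and $\Psi\colon\F_V\to\mathcal G$ be maps to any prefactorization algebra.
Suppose that $\Phi$ sends each linear observable $\omega\otimes x$, with $\omega\in\Omega_c^{0,d}$, to
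\[
 \Psi\Bigl(\int\beta\cdot v_x(\gamma)\,\omega\Bigr).
\]
Then $\Phi$ has a kernel on the cohomology of $\B$.
\end{prop}

\begin{proof}
The image of $\mu$ is a cone that is not dense.
So there is a nonzero $f\in\Sym^p\g$ with $f\circ\mu=0$.
The $\omega_j$ have disjoint supports, and hence $\Phi(O_f)=\Psi(F)$, where
\[
 F=f^{a_1\dots a_p}\Bigl(\int\beta\cdot v_{a_1}(\gamma)\,\omega_1\Bigr)\star\cdots\star\Bigl(\int\beta\cdot v_{a_p}(\gamma)\,\omega_p\Bigr).
\]
This is a cocycle of degree $p(d-1)$ in $\F_V(\B)$.
Its components of weight less than $p$ are exact by Lemma \ref{lem:dol}(2).
Its component of weight $p$ is the term without contractions.
On holomorphic fields, this term takes the value $\pm f(\mu(\gamma(0),\beta(0)))=0$.
So $F$ is exact, and we conclude by Lemma \ref{lem:Of}.
\end{proof}

\begin{cor}\label{cor:conj}
For odd $d\ge3$, the map of Theorem \ref{thm:crit} is not injective.
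The map $\mathfrak w^{fact}_{1,k}$ of \cite[Corollary 5.4.4]{Yano} on $\C^3$ is not injective for any $k$.
Thus \cite[Conjecture 5.5.4]{Yano} is false.
\end{cor}

\begin{proof}
The moment map of the big cell has image $\Ad(N_+)\n_-$.
So it is annihilated by the quadratic Casimir element $f\in\Sym^2\g$.
For the map of Theorem \ref{thm:crit}, the linear term of \eqref{eq:Phi} is $\int\beta\cdot v_A$.
Proposition \ref{prop:odd} applies with $\Psi$ the identity.

Now consider the functional $S^{hiWak}_{1,k}$ of \cite[\S5.4]{Yano}.
Its couplings to the Heisenberg field and its counterterms all have order at least two in the $\g$-valued field.
Its linear part is $\int\beta\cdot v_A$ for the big cell, in some system of coordinates, and wheels with one vertex vanish.
So Proposition \ref{prop:odd} applies, where $\Psi$ is the inclusion of the $\beta\gamma$-observables with $\beta$ rescaled by $\hbar^{-1}$.
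The class of $O_f$ remains nonzero over $\C(\!(\hbar)\!)$, and it lies in the kernel.
\end{proof}

\subsection{The number of free fields}

\begin{thm}\label{thm:min}
Let $d\ge2$ and let $\theta$ be any level.
Put $N=\dim\n_++\rk\g$ if $d$ is odd, and $N=\dim\g$ if $d$ is even.
There is an injective equivariant map $\U_\theta(\g)\to\F_V$ with $\dim V=N$.
If $\dim V<N$, then no equivariant map $\U_\theta(\g)\to\F_V$ is injective, even on the cohomology of $\B$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:inj}, the value $N$ is attained by $w'_\theta$ for odd $d$ and by $w''_\theta$ for even $d$.
For even $d$, the lower bound is Proposition \ref{prop:even} with $\frk=0$.

Let $d\ge3$ be odd, and let $\Phi$ be equivariant and injective on the cohomology of $\B$.
By Theorem \ref{thm:converse}, $\Phi$ comes from a datum $(V,v,0,\tau)$.
For $\omega\in\Omega^{0,d}_c$, the observable $\Phi(\omega\otimes x)$ has degree $d-1>0$.
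Functionals of $\gamma$ alone have degree at most zero, so $\tau$ does not contribute to it.
Hence $\Phi(\omega\otimes x)=\int\beta\cdot v_x(\gamma)\,\omega$.
By Proposition \ref{prop:odd}, the moment map $\mu\colon T^*V\to\g^\vee$ is dominant.

Choose a point $m$ at which $\mu$ is a submersion.
The Hamiltonian vector fields of $\g$ span a subspace $L\simeq\g$ of the tangent space at $m$.
The symplectic form restricts on $L$ to $\pm\langle\mu(m),[x,x']\rangle$.
The radical of this restriction is the stabilizer of $\mu(m)$, which has dimension at least $\rk\g$.
The radical lies in $L^\perp$, which has dimension $2\dim V-\dim\g$.
Therefore $2\dim V\ge\dim\g+\rk\g=2N$.
\end{proof}

\section{Future directions}

We end with three questions that this note leaves open.
\begin{enumerate}
\item For $d=1$ and generic level, screening operators cut out the image of the Wakimoto realization. Is there a similar description of the image of $w_\theta$ for odd $d\ge3$?
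\item The map of Theorem \ref{thm:crit} annihilates $O_f$ for every invariant polynomial $f$ of positive degree, when $d\ge3$. Do these classes and their derivatives generate the kernel on local observables? This would be an analogue of the description by the Feigin--Frenkel center.
\item We have used the flat propagator throughout. On a general complex manifold, the Todd class should contribute to \eqref{eq:QME}. Can its contribution be absorbed into the Heisenberg factor?
\end{enumerate}

\end{document}
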